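# Polylogarithmic Recurrent Neural Network Wave Functions for Critical Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrent neural network (RNN) wave functions approximate critical ground states with few parameters, but the sizes known to be sufficient grow polynomially with the number of spins $N$. We prove that a single-layer RNN with shared weights and $O(\log^2N\,\log^2(N/\varepsilon))$ memory units represents the ground state of the transverse field Ising chain, including its critical point, to error $\varepsilon$ in norm. The same holds for the interacting, frustrated Haldane–Shastry chain. Weights and hidden units need only $O(\log(N/\varepsilon))$ bits each. The parameter count is therefore polylogarithmic, whereas a matrix product state for the critical Ising chain needs a bond dimension that is a power of $N$. We also prove that every autoregressive model of the Haldane–Shastry state needs $\Omega(\log N\log(1/\varepsilon))$ bits of memory at small $\varepsilon$.

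## I. INTRODUCTION

Neural networks have become a standard source of variational states for quantum many-body systems [1]. Hibat-Allah, Ganahl, Hayward, Melko and Carrasquilla [2] introduced RNN wave functions, which generate spins one at a time with the same weights at every site. They found numerically that a gated recurrent unit (GRU) with 50 memory units describes a critical Ising chain of 1000 spins accurately, and that the error falls as units are added. This leaves open how many units are needed as the chain grows and the error shrinks.

Several rigorous results bear on this question. A matrix product state (MPS) is a site-dependent RNN whose memory dimension is the bond dimension [3], which leads to polynomial sizes at criticality [4]. Yang *et al.* obtain logarithmic memory with cells of polynomial width, assuming that the conditional mutual information decays exponentially [5]. Information-theoretic lower bounds were given in Refs. [6,7], with matching constructions for some stabilizer states [7]. Motzkin states have exact RNN representations of polynomial size [8]. For the critical Ising chain, Ref. [9] reports that trained single-layer RNNs miss the power-law correlations, and proposes dilated networks instead.

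Here we show that the original single-layer architecture represents two critical ground states with polylogarithmically many parameters. To our knowledge, the best previous guarantees for RNNs were polynomial in $N$. The error is measured on the whole wave function, and no decay of conditional correlations is assumed.

Several of our ingredients are known. Pfaffian distributions can be sampled by Gaussian elimination [10], and elimination compresses when the kernel has low-rank structure [11]. Gaussian MPS use such structure for free fermions [12]. Power laws are approximated by short sums of exponentials, also in linear sequence models [13]. The Haldane–Shastry distribution is Pfaffian [14]. We also use finite differences of the activation function [15] and look-ahead pipelining [16]. The new steps are a stability bound that covers an interacting state, a realization of the elimination in one finite-precision layer with shared weights, and the memory lower bound. All results are analytical.

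## II. RECURRENT NEURAL NETWORKS AND PFAFFIAN DISTRIBUTIONS

### A. RNN wave functions

We use the vanilla cell of Ref. [2],

$$\mathbf h_n=\tanh\big(W[\mathbf h_{n-1};\boldsymbol\sigma_{n-1}]+\mathbf b\big),\qquad P_\theta(\sigma_n|\sigma_{<n})=\mathrm{Softmax}(W'\mathbf h_n+\mathbf c)\cdot\boldsymbol\sigma_n. \tag{1}$$

Here $\boldsymbol\sigma_n$ is the one-hot encoding of $\sigma_n=\pm1$, and $\mathbf h_0,\boldsymbol\sigma_0$ are constants. The dimension $d_h$ of $\mathbf h_n$ is the number of memory units, so there are $O(d_h^2)$ parameters. The wave function is $|\Psi_\theta\rangle=\sum_\sigma\sqrt{P_\theta(\sigma)}\,|\sigma\rangle$. For the antiferromagnet we multiply it by the Marshall sign, as in Ref. [2].

Throughout, $N\ge2$, $e^{-N}\le\varepsilon\le1/2$ and $R=N/\varepsilon$. A quantity is *polynomial* if its magnitude is at most $R^{C}$ for a constant $C$.

### B. RNNs for Pfaffian distributions

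Let $P$ be a distribution of spins. We describe it by variables $x_1,\dots,x_L$ of one of two kinds:

- the spins, $x_j=\sigma_j$, with $L=N$;
- the bonds, $x_j=\sigma_j\sigma_{j+1}$, with $L=N-1$, where $\sigma_1$ is uniform and independent of the bonds.

A *clock function* of $n$ is a sum of $O(1)$ terms $ce^{-\tau n}$ or $ce^{-\tau(L-n)}$, with $c$ and $\tau\ge0$ polynomial. We require three properties.

**(P1) Pfaffian form.** There is a real antisymmetric $2L\times2L$ matrix $\Gamma$ of polynomial norm such that

$$P(x)=2^{-L}x_1\cdots x_L\operatorname{Pf}M(x),\qquad M(x)=\Gamma+\bigoplus_{j=1}^L\begin{pmatrix}0&x_j\\-x_j&0\end{pmatrix}. \tag{2}$$

**(P2) Conditioning on average.** For all $a<b$, the sum $2^{-L}\sum_x|\operatorname{Pf}M(x)^{ab}|$ is polynomial. The superscript denotes deletion of rows and columns $a,b$.

**(P3) Exponential form.** For each fixed $c$ and $\delta=R^{-c}$, there is an antisymmetric $\tilde\Gamma$ with $\|\Gamma-\tilde\Gamma\|\le\delta$ and the following structure. Each of the four entries of the $2\times2$ block $\tilde\Gamma_{jk}$, as a function of $j>k$, is a sum of $O(m)$ terms $\lambda^{j-k}f(j)f'(k)$. Here $\lambda\in[-1,1]$, and $f,f'$ are clock functions. Each entry of $\tilde\Gamma_{jj}$ is a sum of $O(m)$ terms $f(j)f'(j)$. The number $m$ is polynomial.

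**Theorem 1.** *If $P$ satisfies (P1)–(P3), there is a network (1) with polynomial weights and*

$$d_h=O(m^2+\log^2R)$$

*such that $\big\|\Psi_\theta-\sum_\sigma\sqrt{P(\sigma)}|\sigma\rangle\big\|\le\varepsilon$. For a suitable constant $C$, the bound persists if the hidden units and logits are perturbed by up to $R^{-C}$ at every step. Hence $O(\log R)$ bits per weight and per unit suffice. The same holds for a single-layer GRU.*

The proof is in Apps. A–C. The past influences the future only through an $O(m)\times O(m)$ matrix, which obeys a Riccati recursion. Property (P2) prevents errors in this recursion from growing exponentially. Six steps of the recursion can be computed by six neural layers. One recurrent layer can run these as a pipeline, by preparing all continuations of the spin sequence and selecting the one that is sampled.

## III. GROUND STATES WITH SMALL RNN WAVE FUNCTIONS

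### A. 1D transverse field Ising model

We first consider the benchmark of Ref. [2], with open boundaries and in the $z$ basis:

$$\hat H_{\rm TFIM}=-\sum_{j=1}^{N-1}\hat\sigma^z_j\hat\sigma^z_{j+1}-g\sum_{j=1}^N\hat\sigma^x_j .$$

Set $\xi=2+\min(N,|1-g|^{-1})$.

**Theorem 2.** *For every $g\in[1/N,N]$, a single-layer RNN or GRU with*

$$d_h=O\big(\log^2\xi\,\log^2(N/\varepsilon)\big)$$

*and $O(\log(N/\varepsilon))$-bit precision is within distance $\varepsilon$ of the ground state. The constants are independent of $g$.*

Appendix D verifies (P1)–(P3) for the bond variables with $m=O(\log\xi\log R)$. At criticality and fixed $\varepsilon$, the network has $O(\log^4N)$ units and $O(\log^8N)$ parameters. At fixed $g\ne1$ it has $O(\log^2N)$ units.

Every observable of norm one is reproduced to within $2\varepsilon$, including correlations across the whole chain. The failure reported in Ref. [9] therefore does not reflect an asymptotic limit on what one layer can represent.

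### B. Haldane–Shastry model

To go beyond free fermions we take an even ring with

$$\hat H_{\rm HS}=\Big(\frac\pi N\Big)^2\sum_{j<k}\frac{\hat{\mathbf S}_j\cdot\hat{\mathbf S}_k}{\sin^2[\pi(j-k)/N]} .$$

This frustrated antiferromagnet belongs to the same universality class as the critical phase of the $J_1$–$J_2$ chain. Its ground state is a singlet with amplitudes [18]

$$\psi(\mathcal U)\propto\prod_{j\in\mathcal U}(-1)^j\prod_{j<k\in\mathcal U}\sin^2\frac{\pi(k-j)}N,\qquad|\mathcal U|=N/2, \tag{3}$$

where $\mathcal U$ is the set of up spins. The first factor is the Marshall sign.

**Theorem 3.** *A single-layer RNN or GRU with the Marshall sign, $d_h=O(\log^2N\log^2(N/\varepsilon))$ and $O(\log(N/\varepsilon))$-bit precision is within distance $\varepsilon$ of the state (3).*

The proof is in App. E. No projection onto zero magnetization is needed.

### C. Scaling of resources

Within the stated range of $\varepsilon$, Theorem 2 gives the convergence rate

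$$\varepsilon\le N\exp\big(-c\sqrt{d_h}/\log\xi\big).$$

The energy error is at most $2\|\hat H\|\varepsilon^2$, and the energy variance is at most $4\|\hat H\|^2\varepsilon^2$. The systematic improvement observed in Ref. [2] thus holds for the optimal weights, with an explicit rate.

By contrast, at $g=1$ any MPS with fidelity at least $1/2$ has bond dimension $\Omega(N^{1/(4\pi^2)})$. This reflects the known growth of single-copy entanglement [19], and App. D includes a short derivation. The RNN is therefore exponentially more compact.

The memory of the RNN cannot stay bounded, however.

**Theorem 4.** *Let $N$ be large and even, and let $e^{-\sqrt N}\le\varepsilon\le N^{-30}$. Suppose that an autoregressive wave function is within distance $\varepsilon$ of the state (3). Suppose also that its conditional probabilities on the second half of the chain depend on the first half only through a memory with at most $2^Q$ values. Then*

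$$Q\ge c\log N\,\log(1/\varepsilon)$$

*for an absolute constant $c>0$.*

The proof is in App. F. Unlike the mutual-information bound [6], this bound grows with the required accuracy. At $\varepsilon=N^{-30}$ and $O(\log N)$-bit precision, the smallest RNN for the Haldane–Shastry state therefore satisfies

$$c\log N\le d_h\le C\log^4N .$$

## IV. CONCLUSIONS AND OUTLOOK

A single recurrent layer with shared weights represents the critical Ising and Haldane–Shastry ground states with polylogarithmically many parameters and logarithmic precision. For the latter state, a power of $\log N$ is also necessary at inverse polynomial error.

These theorems concern representation. They do not show that gradient descent finds the weights, and their constants are far too large to explain the particular width of 50 used in Ref. [2]. They do not cover the $J_1$–$J_2$ chain itself or two-dimensional models. The optimal exponent of $\log N$, between one and four, also remains open. On the practical side, the recursion (B3) suggests a recurrent cell with a matrix-valued memory whose rates could be trained variationally.

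## Appendix A: Quadrature and tanh gates

**Lemma 1.** *Let $F$ be analytic, with $|F|\le F_0$, on the disk of radius $|I|$ centered at the midpoint of an interval $I$. Then the $q$-point Gauss–Legendre rule on $I$ has error at most $4F_0|I|4^{-q}$.*

*Proof.* By Cauchy's estimate, the Taylor polynomial of degree $2q-1$ approximates $F$ on $I$ to within $2F_04^{-q}$. The rule integrates this polynomial exactly, and its weights are positive with sum $|I|$. ∎

For $I=[a,2a]$ the disk lies in the region $\operatorname{Re}t\ge a/2$, $|\arg t|<\pi/4$. We also use the standard fact that the nodes lie at distance $\Omega(|I|/q^2)$ from the endpoints.

A *gate* is an affine combination of tanh units, each applied to an affine function of the input.

**Lemma 2.** *Let $\rho\ge2$ be polynomial and let $d$ be fixed. Gates with polynomial weights approximate each of the following to within $1/\rho$:*

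*(a) $e^{-y}$ for $y\ge-1$, with one unit;*

*(b) a monomial of degree at most $d$ on $[-\rho,\rho]^d$, with $2^d$ units;*

*(c) $1/y$ and $\log y$ on $[1/\rho,\rho]$, with $O(\log^2R)$ units.*

*Proof.* For (a), take $\beta$ a large multiple of $\log R$ in the identity

$$\tfrac12e^{2\beta}\big[1-\tanh(\beta+y/2)\big]=\frac{e^{-y}}{1+e^{-2\beta-y}} .$$

For (b), replace each factor $y_i$ by $(1-e^{-\vartheta y_i})/\vartheta=y_i+O(\vartheta\rho^2)$, with $\vartheta$ a small inverse polynomial. Expanding the product gives $2^d$ exponentials, to which (a) applies.

For (c), use

$$\frac1y=\int_0^\infty e^{-ty}\,dt,\qquad \log y=\int_0^\infty\frac{e^{-t}-e^{-ty}}t\,dt .$$

Truncate at $t=O(\rho\log R)$. Split the range into $[0,1/\rho]$ and $O(\log R)$ dyadic intervals. On each interval apply Lemma 1 with $q=O(\log R)$, and then apply (a). ∎

## Appendix B: The recursion and its stability

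### 1. Typical configurations

Let $M_n$ be the leading $2n\times2n$ block of $M$. The Pfaffian of $M$ is affine in $x_L$, with slope $\operatorname{Pf}M_{L-1}$. Summing Eq. (2) over the last variables therefore gives

$$P(x_{\le n})=2^{-n}x_1\cdots x_n\operatorname{Pf}M_n .$$

In the same way, for $a,b\le2n$,

$$\operatorname{Pf}M_n^{ab}=2^{n-L}\sum_{x_{>n}}x_{n+1}\cdots x_L\operatorname{Pf}M^{ab}.$$

Since $|(M_n^{-1})_{ab}|=|\operatorname{Pf}M_n^{ab}/\operatorname{Pf}M_n|$, property (P2) shows that $\mathbb E_P\|M_n^{-1}\|$ is polynomial. Markov's inequality and a union bound then give a polynomial $\kappa\ge1$ such that

$$\|M_n^{-1}\|\le\kappa\quad\text{for all }n \tag{B1}$$

with probability at least $1-\varepsilon^2/4$. We call such configurations *typical*, and fix one from now on.

Given $x_{\le n}$, the next $r$ variables take the values $z$ with probability

$$p(z)=2^{-r}z_1\cdots z_r\operatorname{Pf}S, \tag{B2}$$

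where $S$ is the Schur complement of $M_n$ in $M_{n+r}$. For the actual continuation, $S^{-1}$ is a block of $M_{n+r}^{-1}$, so $p(z)\ge(2\kappa)^{-r}$. Set

$$p_0=(2\kappa)^{-7},\qquad\eta=\frac{\varepsilon^2p_0}{40N}.$$

Tildes will denote the replacement of $\Gamma$ by $\tilde\Gamma$. Choose $\delta$ in (P3) so that $\|\tilde M_n^{-1}\|\le2\kappa$, and so that $|\tilde p(z)-p(z)|\le\eta/4$ for every $z$ of length at most 7. An inverse polynomial $\delta$ suffices, because the relevant Lipschitz constants are polynomials in $\kappa$ and $\|\Gamma\|$.

### 2. Compressed elimination

Stacking the terms in (P3), write $\tilde\Gamma_{jk}=V_j^T\Lambda^{j-k}U_k$ for $j>k$. Here $\Lambda$ is diagonal of size $O(m)$, with $\|\Lambda\|\le1$. The matrices $U_k$ and $V_j$ have two columns, and their entries are clock functions. Define

$$C_n=(\Lambda^{n-1}U_1,\dots,\Lambda U_{n-1},U_n),\qquad K_n=C_n\tilde M_n^{-1}C_n^T .$$

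The matrix $K_n$ is antisymmetric and has polynomial norm.

For $n'=n+r$, put

$$E=(\Lambda V_{n+1},\dots,\Lambda^rV_{n'}),\qquad F=(\Lambda^{r-1}U_{n+1},\dots,U_{n'}),$$

and let $\tilde M_{(n,n']}$ be the diagonal block on sites $n+1,\dots,n'$. Then

$$\tilde M_{n'}=\begin{pmatrix}\tilde M_n&-C_n^TE\\E^TC_n&\tilde M_{(n,n']}\end{pmatrix},\qquad C_{n'}=(\Lambda^rC_n,\,F).$$

Block inversion gives $K_{n'}=\Phi_{n,n'}(K_n)$, where

$$\Phi_{n,n'}(K)=\Lambda^rK\Lambda^r+ZS^{-1}Z^T,\qquad Z=F+\Lambda^rKE,\qquad S=\tilde M_{(n,n']}+E^TKE. \tag{B3}$$

At $K=K_n$, this $S$ is the Schur complement that gives $\tilde p$ in Eq. (B2).

These maps compose: $\Phi_{n',n''}\circ\Phi_{n,n'}=\Phi_{n,n''}$ for every antisymmetric $K$ at which the inverses exist. To see this, write $K=CM^{-1}C^T$ with

$$C=(\mathbb 1,\,-K/2),\qquad M^{-1}=\begin{pmatrix}0&\mathbb 1\\-\mathbb 1&0\end{pmatrix}.$$

The derivation above then applies with this pair in place of $(C_n,\tilde M_n)$.

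### 3. Error propagation

At $K=K_n$ we have $\|S^{-1}\|\le2\kappa$ for *every* $r$, since $S^{-1}$ is a block of $\tilde M_{n'}^{-1}$. Hence $\|S^{-1}\|\le4\kappa$ whenever $4\kappa\|E\|^2\|K-K_n\|\le1$. All other factors in Eq. (B3) have polynomial norm. So there is one polynomial $\kappa_1\ge1$ such that every $\Phi_{n,n'}$ is $\kappa_1$-Lipschitz on the ball of radius $1/\kappa_1$ about $K_n$.

Consider approximations $\hat K_n$ for $n=n_0,n_0+6,\dots$ that satisfy

$$\|\hat K_{n_0}-K_{n_0}\|\le\zeta,\qquad\|\hat K_{n+6}-\Phi_{n,n+6}(\hat K_n)\|\le\zeta .$$

By the composition rule, $\hat K_n-K_n$ is the sum of $\Phi_{n_0,n}(\hat K_{n_0})-\Phi_{n_0,n}(K_{n_0})$ and the terms

$$\Phi_{k,n}(\hat K_k)-\Phi_{k,n}\big(\Phi_{k-6,k}(\hat K_{k-6})\big),\qquad k=n_0+6,\dots,n .$$

Each term has norm at most $\kappa_1\zeta$, provided its arguments lie in the ball about $K_k$. If $2N\kappa_1^2\zeta\le1$, induction on $n$ keeps them there and gives

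$$\|\hat K_n-K_n\|\le N\kappa_1\zeta. \tag{B4}$$

## Appendix C: Construction of the network

We now prove Theorem 1, taking $x_j=\sigma_j$ first.

### 1. Six stages

The memory units are divided into six groups of gates. The outputs of a group are affine functions of its units, so the next group can read them at the next step of Eq. (1). Stage 1 reads the output of stage 6, which is an approximation of the pair $(n,K_n)$. Only the entries of $K_n$ above the diagonal are stored.

1. From $n$, compute the clock functions for sites $n+1,\dots,n+7$.
2. Compute $Z$ for $r=6$, and the part of $S$ that does not depend on $z$ for $r=7$. The matrix $S$ for $r=6$ is its leading block.
3. For every $z\in\{\pm1\}^6$, compute $\tilde p(z)$, $\tilde p(z,\pm)$, and the Pfaffian minors of $S$ for $r=6$.
4. For every $z$, compute $1/\tilde p(z)$ and the two logits $\log[\eta+\tilde p(z,\pm)]$.
5. For every $z$, compute $\Phi_{n,n+6}(K_n)$, expressing $S^{-1}$ through the minors and $1/\tilde p(z)$.
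6. Select the actual $z$. Output its two logits, its matrix, and $n+6$.

Values needed later are carried along by monomial gates of degree one. Stage 1 uses $O(m)$ exponentials. Stages 2, 3 and 5, together with all copies, use $O(m^2)$ monomials of bounded degree. Stage 4 uses $O(1)$ reciprocals and logarithms.

For stage 6, a shift register of $O(1)$ copy gates holds the last six spins before the current input. If $y_z$ are the candidates for an output, the selected value is

$$\sum_zy_z\prod_{i=1}^6\frac{1+z_ix_{n+i}}2 .$$

This has $O(1)$ monomials per output. Lemma 2 therefore gives $d_h=O(m^2+\log^2R)$.

### 2. Timing and initialization

If $(n,K_n)$ is read from $\mathbf h_{n+1}$, then its stage $\ell$ occupies part of $\mathbf h_{n+1+\ell}$. Stage 6 runs when the input is $\sigma_{n+6}$, so the actual $z$ is known. Its outputs are $(n+6,K_{n+6})$ and the logits for $\sigma_{n+7}$, exactly as required. All six stages run at every step, with the same weights, on six interleaved sequences of $n$. Computations with $n+7>L$ never reach a logit that is used.

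For bond variables, everything is delayed by one step. Stage 6 then selects on seven spins, and exchanges the two logits if the latest spin is $-1$.

The first eight steps use a table. A second shift register, initialized through $\mathbf h_0$, carries a single flag that identifies the steps $t\le8$. During these steps, stage 6 ignores stage 5. It outputs stored values of $(n,K_n)$ and $\log[\eta+P(\sigma_t=\pm|\sigma_{<t})]$, selected by the spins seen so far. Prefixes with no typical extension are assigned zeros. This adds $O(1)$ monomials of bounded degree per output.

### 3. Accuracy

Choose an inverse polynomial $\zeta$ such that Eq. (B4) applies and changes each $\tilde p$ by at most $\eta/8$.

Along the actual branch of a typical configuration, all exact intermediate values are polynomial. The argument of the reciprocal is at least $p_0/2$, and those of the logarithms are at least $\eta/2$. The exact map of each stage thus has a polynomial Lipschitz constant on a neighborhood of inverse polynomial radius. The clock is only copied and incremented, so its error grows additively.

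Consequently there is an inverse polynomial gate accuracy for which induction on the step gives the following:

- every gate on the actual branch receives an input in its range;
- each six-step update has error at most $\zeta$;
- the computed probabilities satisfy $|\hat p-p|\le\eta/2$;
- the logits are within $\eta$ of $\log(\eta+\hat p)$.

Gates on other branches may receive inputs outside their range. Their outputs are still polynomial, because tanh is bounded and the weights are polynomial. We therefore fix stages 1–5 first, and then choose stage 6 and the registers to be accurate on this larger range. The ranges required of stages 1–5 do not depend on that choice.

Finally, perturbing each unit by $R^{-C}$ changes each gate output by a polynomial multiple of $R^{-C}$. For large $C$ this is absorbed in the gate accuracy, as is rounding of the weights. For a GRU, set the weights of the update and reset gates to zero and their biases to a large multiple of $\log R$. Its update is then such a perturbation of Eq. (1).

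Let $p_\pm=p(z,\pm)$ for the actual $z$, and let $s$ be the actual next value. The network assigns it probability at least

$$e^{-2\eta}\,\frac{p_s}{p_++p_-+3\eta}\ \ge\ \Big(1-\frac{5\eta}{p_0}\Big)\frac{p_s}{p_++p_-}.$$

The last fraction is the exact conditional probability, and the same bound holds for the tabulated steps. Multiplying over $N$ steps gives $P_\theta\ge(1-\varepsilon^2/4)P$ on typical configurations. Hence

$$\sum_\sigma\sqrt{P_\theta P}\ge(1-\varepsilon^2/4)^{3/2}\ge1-\varepsilon^2/2,$$

which proves Theorem 1. ∎

## Appendix D: The Ising chain

### 1. Properties (P1) and (P2)

Introduce the Majorana operators [17]

$$a_j=\Big(\prod_{k<j}\hat\sigma^x_k\Big)\hat\sigma^z_j,\qquad b_j=\Big(\prod_{k<j}\hat\sigma^x_k\Big)\hat\sigma^y_j .$$

Then $\hat x_j=\hat\sigma^z_j\hat\sigma^z_{j+1}=ib_ja_{j+1}$, and $\hat H_{\rm TFIM}=-i\sum_{jk}B_{jk}a_jb_k$. The nonzero entries of $B$ are $B_{jj}=g$ and $B_{j+1,j}=-1$.

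The ground state is unique, positive in the $z$ basis, and invariant under the global spin flip. It is Gaussian, with

$$\langle ia_jb_k\rangle=G_{jk},\qquad G=B(B^TB)^{-1/2}.$$

Let $\Gamma$ be its covariance matrix on the pairs $(b_j,a_{j+1})$:

$$\Gamma_{jk}=\begin{pmatrix}0&-G_{k+1,j}\\G_{j+1,k}&0\end{pmatrix}.$$

Expanding $P(x)=\langle\prod_j(1+x_j\hat x_j)/2\rangle$ by Wick's theorem gives Eq. (2), with $\|\Gamma\|\le1$.

For (P2), suppose first that the deleted indices belong to different pairs $j,k$. Let $c,c'$ be their surviving partners. The same expansion gives

$$|\operatorname{Pf}M^{ab}|=2^{L-2}\,|\langle icc'\,\Pi\rangle|,\qquad\Pi=\prod_{l\ne j,k}\frac{1+x_l\hat x_l}2 .$$

The projector $\Pi$ commutes with the unitary $icc'$, so $|\langle icc'\Pi\rangle|\le\langle\Pi\rangle$. The sum in (P2) is therefore at most one. If both indices belong to the same pair, the minor gives the marginal probability of the other pairs, and the sum equals one.

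### 2. Property (P3)

Set $\Delta=\max(|1-g|,1/N)/4$. The singular values of $B$ are at most $1+g$. For $g\ge1-1/N$ they are at least $\Delta$. This follows from $\|B^{-1}\|\le\sum_{k=1}^Ng^{-k}$, which is at most $4N$, and at most $1/(g-1)$ when $g>1$.

For $g<1-1/N$, delete the last row and column of $B^TB$. This leaves a tridiagonal Toeplitz matrix bounded below by $(1-g)^2$. By interlacing, at most one singular value $s_0$ of $B$ lies below $\Delta$.

For $s\in[\Delta,1+g]$ we discretize the identity

$$1=\frac2\pi\int_0^\infty\frac{s\,dt}{s^2+t^2}.$$

Use the interval $[0,\Delta/2]$, then dyadic intervals up to some $t_*\in[2(1+g),4(1+g)]$, and the variable $1/t$ on the tail. There are $O(\log\xi)$ intervals.

On each of them, Lemma 1 applies with $F_0|I|=O(1)$. On the dyadic disks, use $|s^2+t^2|\ge s|t|$. On the two end disks, use $|t|\le3s/4$ and $|1/t|\le3/(4s)$, respectively. We obtain

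$$r(s)=\sum_{\alpha=1}^m\frac{w_\alpha s}{s^2+t_\alpha^2},\qquad|r(s)-1|\le\delta,\qquad m=O(\log\xi\log R),$$

with $w_\alpha$, $t_\alpha$ and $1/t_\alpha$ polynomial. Thus $G$ is within $\delta$ in norm of

$$\tilde G=\sum_\alpha w_\alpha B(t_\alpha^2+B^TB)^{-1}+[1-r(s_0)]\,uv^T .$$

The last term is present only if $s_0$ exists, and $u,v$ are its singular vectors. Its coefficient is polynomial.

For $t>0$, define $\lambda\in(0,1)$ by $g(\lambda+\lambda^{-1})=1+g^2+t^2$, and set $\omega=(1-g\lambda)^2/t^2$. The homogeneous tridiagonal equation has the solution $\lambda^{-k}-\lambda^k$ satisfying the left boundary condition. It has the solution $\lambda^{j-N}+\omega\lambda^{N-j}$ satisfying the right one. Dividing their product by the Wronskian gives, for $j\ge k$,

$$(t^2+B^TB)^{-1}_{jk}=\frac{\lambda^{j-k}\,(1-\lambda^{2k})\,(1+\omega\lambda^{2(N-j)})}{g(\lambda^{-1}-\lambda)\,(1+\omega\lambda^{2N})}. \tag{D1}$$

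The quantities $\omega$ and $1/\lambda$ are polynomial, and $g(\lambda^{-1}-\lambda)\ge t^2$. The entries $\tilde G_{j+1,k}$ and $\tilde G_{k+1,j}$ for $j>k$, and $\tilde G_{j+1,j}$, involve only Eq. (D1) and its transpose. They therefore have the form required by (P3).

It remains to treat the rank-one term. Define $\lambda\in(0,1)$ by $g(\lambda+\lambda^{-1})=1+g^2-s_0^2$. Then

$$v_k=c\,(\lambda^{N-k}-\lambda^{N+k}),\qquad u_j=\pm v_{N+1-j},$$

where the second relation holds because reflecting the chain transposes $B$. From $s_0<(1-g)/4$ and $\lambda\ge g/2$ we get $1-\lambda\ge(1-g)/2\ge1/(2N)$. Since $|v_N|\le1$, this gives $|c|\le2N$. So $u$ and $v$ are clock functions, and (P3) holds. Theorem 2 now follows from Theorem 1. ∎

### 3. Bond dimension at criticality

At $g=1$, order the Majoranas as $a_1,b_1,a_2,\dots$, and let $\Omega$ be their covariance matrix. They form a uniform chain of length $2N$. Summing over its sine modes gives, for odd $q-p$,

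$$|\Omega_{pq}|=\frac1{2N+1}\left|\csc\frac{\pi(q-p)}{4N+2}\pm\csc\frac{\pi(q+p)}{4N+2}\right| .$$

Cut the chain after $\ell=\lfloor N/2\rfloor$ spins. For each odd $r\le N/2$, there are $r$ pairs at separation $r$ across the cut. Each has $|\Omega_{pq}|\ge2/(\pi r)-O(1/N)$.

Let $\pm i\nu_k$ be the eigenvalues of the left block of $\Omega$, with $0\le\nu_k\le1$. Since $\Omega$ is orthogonal,

$$2\sum_k(1-\nu_k^2)=\sum_{p\le2\ell<q}\Omega_{pq}^2\ge\frac2{\pi^2}\ln N-O(1).$$

The largest Schmidt weight is therefore

$$\prod_k\frac{1+\nu_k}2\le\exp\Big[-\frac14\sum_k(1-\nu_k^2)\Big]=O\big(N^{-1/(4\pi^2)}\big).$$

An MPS of bond dimension $\chi$ has fidelity at most $\chi$ times this weight.

## Appendix E: The Haldane–Shastry chain

### 1. Property (P1)

Let $A_{jk}=1/\sin[\pi(k-j)/N]$ for $j\ne k$, and $A_{jj}=0$. Its eigenvectors are $e^{i\theta_lj}$ with $\theta_l=\pi(2l-1)/N$, for $l=1,\dots,N$. The eigenvalues are

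$$i\sum_{r=1}^{N-1}\frac{\sin\theta_lr}{\sin(\pi r/N)}=i(N+1-2l).$$

Since $N$ is even, $\|A\|\le N$ and $\|A^{-1}\|\le1$.

Set $D=\operatorname{diag}(x)$ and $X=A-DAD$. For a set of sites $Y$, write $\mathcal V(Y)=\prod_{j<k\in Y}\sin[\pi(k-j)/N]$.

Let $|Y|$ be even, and let $\mathcal U$ be the set of up spins in $Y$. The submatrix $X_Y$ connects only opposite spins, so its Pfaffian vanishes unless $|\mathcal U|=|Y|/2$. In that case Cauchy's determinant formula gives

$$\operatorname{Pf}X_Y=2^{|Y|/2}\,\frac{\mathcal V(\mathcal U)^2\,\mathcal V(Y\setminus\mathcal U)^2}{\mathcal V(Y)}>0. \tag{E1}$$

To check the sign, let $n=|Y|/2$, and let $\iota$ count the pairs in which a down spin precedes an up spin. Reducing the Pfaffian to a determinant produces the factor $(-1)^{n(n-1)/2+\iota}$. Cauchy's formula produces the same factor.

Each term of the Pfaffian contains factors $1-x_jx_k$ on disjoint pairs, and these average to one. Hence

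$$2^{-N}\sum_x\operatorname{Pf}X_Y=\operatorname{Pf}A_Y. \tag{E2}$$

The identity $\prod_{k\ne j}|2\sin[\pi(k-j)/N]|=N$ implies $\mathcal V(\mathcal U)=\mathcal V(\mathcal U^c)$ at half filling. Equations (3), (E1) and (E2) therefore give

$$P(x)=2^{-N}\operatorname{Pf}X/\operatorname{Pf}A .$$

Define $\Gamma_{jk}=\operatorname{diag}\big(A_{jk},-(A^{-1})_{jk}\big)$. After a fixed reordering of indices,

$$M=\begin{pmatrix}A&D\\-D&-A^{-1}\end{pmatrix}.$$

The Schur complement of the lower right block is $X$, so $\operatorname{Pf}M=\pm\operatorname{Pf}X/\operatorname{Pf}A$ with a constant sign. The product $x_1\cdots x_N$ is constant on the support of $P$. Both sides of Eq. (2) sum to one, which fixes the sign and proves (P1).

### 2. Property (P2)

Block inversion gives

$$M^{-1}=\begin{pmatrix}0&0\\0&-A\end{pmatrix}+\begin{pmatrix}\mathbb 1\\-AD\end{pmatrix}X^{-1}\begin{pmatrix}\mathbb 1&DA\end{pmatrix}.$$

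After multiplication by $\operatorname{Pf}M$, this is a polynomial identity in $x$. It therefore also holds where $X$ is singular, and yields

$$|\operatorname{Pf}M^{ab}|\le N|\operatorname{Pf}M|+N^2\sum_{j\ne k}\frac{|\operatorname{Pf}X^{jk}|}{\operatorname{Pf}A}.$$

By Eq. (E1), the minors $\operatorname{Pf}X^{jk}$ are nonnegative. By Eq. (E2), their average over $x$ is

$$\operatorname{Pf}A^{jk}=|(A^{-1})_{jk}|\operatorname{Pf}A\le\operatorname{Pf}A .$$

The sum in (P2) is thus at most $N+N^4$.

### 3. Property (P3)

For $r=j-k>0$, let

$$k_t(r)=\frac{e^{-tr}+e^{-t(N-r)}}{1+e^{-tN}} .$$

Then

$$A_{jk}=-\frac N\pi\int_0^\infty k_t(r)\,dt,\qquad(A^{-1})_{jk}=\frac\pi N\left[-\frac{(-1)^r}2+\int_0^\infty\frac{k_t(r)\,dt}{\pi^2+t^2}\right]. \tag{E3}$$

The first formula is the partial fraction expansion of the cosecant. For the second, start from the spectral sum

$$(A^{-1})_{jk}=\frac{\pi}{iN^2}\sum_l\frac{e^{i\theta_lr}}{\pi-\theta_l}.$$

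Integrate $e^{i\theta r}/[(\pi-\theta)(1+e^{i\theta N})]$ around the strip $0<\operatorname{Re}\theta<2\pi$. The poles at $\theta_l$ give the spectral sum, the pole at $\pi$ gives the alternating term, and the vertical sides give the integral.

Truncate both integrals at $t=O(\log R)$. Split the range into $[0,1/N]$ and dyadic intervals. There are $O(\log N)$ intervals, because $\log R=O(N)$. Both integrands are bounded by a constant on every disk of Lemma 1.

Taking $O(\log R)$ nodes per interval gives entrywise error $\delta/N$. Since $e^{-t(N-r)}=e^{-t(N-j)}e^{-tk}$, property (P3) holds with $m=O(\log N\log R)$. Theorem 3 now follows from Theorem 1. ∎

## Appendix F: Memory lower bound

We prove Theorem 4 by showing that the memory determines many spins of the first half. Write $n=N/2$, and note that $\|P-P_\theta\|_1\le2\varepsilon$.

### 1. Test pairs

Let $\Delta=2\pi^2/\ln(1/\varepsilon)$. Choose integers $\sqrt N\le a_1<\dots<a_T\le N/8$ such that $\alpha_i=a_i+\tfrac12$ satisfies $\alpha_{i+1}\ge e^\Delta\alpha_i$. Since $\Delta\sqrt N\ge2\pi^2$, a greedy choice has $\alpha_{i+1}\le e^{2\Delta}\alpha_i$. For large $N$ this gives

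$$T\ge\frac{\ln N}{5\Delta}. \tag{F1}$$

Define the left pairs $\{n-a_i-1,\,n-a_i\}$ and the right pairs $\{n+a_i,\,n+a_i+1\}$. They are all disjoint.

Let $I$ be the random set of indices $i$ for which both pairs are antiparallel. Let $\mathcal Z$ consist of $I$ and all spins outside the left pairs with $i\in I$. Given $\mathcal Z$, only the orientations of these left pairs are unknown.

### 2. The orientations carry entropy

By Eqs. (2) and (E3),

$$\chi_1:=-\mathbb E[x_jx_{j+1}]=-A_{j+1,j}(A^{-1})_{j+1,j}\ge\tfrac12 .$$

A given pair is therefore parallel with probability at most $1/4$.

If left pair $i$ is antiparallel, let $\pi_i$ be the probability of its orientation given all other spins, and set $G_i=2\sqrt{\pi_i(1-\pi_i)}$. Otherwise set $G_i=0$. The Marshall sign and the singlet property give

$$\mathbb E\,G_i=-\langle\hat S^+_j\hat S^-_{j+1}+\text{h.c.}\rangle=\chi_1 .$$

Since $G_i\le1$, it follows that $\mathbb E[1_{i\in I}G_i]\ge1/4$. The binary entropy of $\pi_i$, in bits, is at least $G_i^2$. The chain rule and Jensen's inequality then give

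$$H(\sigma|\mathcal Z)\ge\sum_i\mathbb E[1_{i\in I}G_i^2]\ge T/16. \tag{F2}$$

### 3. The orientations affect the future

Up to a constant, $\ln P=\sum_{j<k\in\mathcal U}\phi(k-j)$, where $\phi(r)=4\ln\sin(\pi r/N)$. For $i\in I$, let $D_i$ be the change in $\ln P$ when the up spin of right pair $i$ moves from its left site to its right site. The total variation of $\phi$ on $\{1,\dots,N-1\}$ bounds it by $|D_i|\le8\ln N$.

Reversing left pair $l$ changes $D_i$ by $\pm\mathcal C_{il}$, with a sign that depends only on the orientation of pair $l$. Here

$$\mathcal C_{il}=-\int_0^1\!\!\int_0^1\phi''(a_i+a_l+u+v)\,du\,dv,\qquad-\phi''(r)=4\sum_{k\in\mathbb Z}\int_0^\infty te^{-t|r+kN|}\,dt .$$

Every $k$ contributes a positive semidefinite matrix to $\mathcal C$. Keep only $k=0$ and $t\ge1/N$, and use $[(1-e^{-t})/t]^2\ge e^{-t}$. This gives

$$\mathcal C\succeq\frac4N\left[\frac{e^{-(\alpha_i+\alpha_l)/N}}{\alpha_i+\alpha_l}\right]_{il}.$$

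The inverse of the Cauchy matrix $[1/(\alpha_i+\alpha_l)]$ has diagonal entries

$$2\alpha_i\prod_{l\ne i}\Big(\frac{\alpha_i+\alpha_l}{\alpha_i-\alpha_l}\Big)^2\le N\exp\Big[4\sum_{k\ge1}\ln\coth\frac{k\Delta}2\Big]\le Ne^{\pi^2/\Delta}=\frac N{\sqrt\varepsilon}.$$

We used $\int_0^\infty\ln\coth(u/2)\,du=\pi^2/4$. Bounding the norm of this inverse by its trace gives $\mathcal C\succeq N^{-3}\sqrt\varepsilon$. The same bound holds for every principal submatrix.

Consequently, two distinct configurations with the same $\mathcal Z$ differ in some $D_i$, $i\in I$, by at least $10\gamma$, where

$$\gamma=\sqrt\varepsilon/(10N^4).$$

### 4. Decoding

Call $\sigma$ *good* if $|P_\theta/P-1|\le\gamma$ at $\sigma$ and at every configuration obtained by reversing one right pair with $i\in I$. Such a reversal changes $P$ by a factor of at most $N^8$. Markov's inequality gives

$$P(\text{not good})\le(1+TN^8)\,\frac{2\varepsilon}\gamma\le10N^{14}\sqrt\varepsilon\le\frac{10}N .$$

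The change in $\ln P_\theta$ under such a reversal depends only on the memory value and the second half of the chain. For a good $\sigma$, it determines $D_i$ to within $4\gamma$. Hence at most one good configuration is consistent with a given memory value and a given $\mathcal Z$. Fano's inequality yields

$$H(\sigma|\mathcal Z)\le Q+1+10T/N\le Q+3 .$$

With Eqs. (F1) and (F2), this gives $Q\ge T/16-3\ge c\log N\log(1/\varepsilon)$ for large $N$. ∎
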